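\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{General Wigner-type Matrices: An Elementary Proof of the Local Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local law of Dumitriu and Zhu for general Wigner-type matrices with entries bounded by $K$, on intervals of length $CK^2\log n/n$. The only concentration tool is Khintchine's inequality, and the stability theory of the quadratic vector equation is replaced by an upper and a lower bound on one double sum. The proof does not need the interval to lie in the bulk. Bulk eigenvector delocalization and local laws for sparse matrices and the Stochastic Block Model follow in a few lines.
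\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Stochastic Block Model and variance profiles}
In the Stochastic Block Model (SBM) \cite{HLL}, each of $n$ vertices belongs to one of $d$ classes, and edges appear independently, with probabilities determined by the classes of their endpoints. After centering and rescaling, the adjacency matrix differs from a classical Wigner matrix in two ways. The variances of its entries are unequal, so the semicircle density has to be replaced by a density computed from a system of quadratic equations. Moreover, if the edge probabilities are of order $p$, the entries can be as large as $p^{-1/2}$.

Both features are captured by general Wigner-type matrices whose entries have comparable variances and are bounded by a number $K$ that may grow with $n$. A local law for such a matrix says that the density predicts the number of eigenvalues even in very short intervals. Dumitriu and Zhu \cite{DZ} proved one for bulk intervals of length $CK^2\log n/n$. Their theorem is the subject of this paper.

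\subsection{Local laws and the quadratic vector equation}
For Wigner matrices, local laws go back to \cite{ESY}. They were a key input to the universality results of \cite{TV}, and the length $CK^2\log n/n$ was reached in \cite{VW}. Erd\H os--R\'enyi graphs were treated in \cite{TVW,EKYY}, and then in \cite{HKM} for all $np\ge C\log n$; see \cite{HK,BCHHK} for recent progress. For this homogeneous model, far shorter intervals than $\log n/(np)$ are now accessible.

For general variance profiles, a local law was proved in \cite{AEKuniv} under bounded moment assumptions, on bulk scales $n^{-1+\varepsilon}$ and with strong error bounds. It rests on the analysis of the quadratic vector equation in \cite{AEKsing,AEKqve}, of which \cite[Section 7]{Erdos} gives a streamlined account and \cite{HSX} a recent extension. There, stability is obtained by linearization. One proves a gap below a Perron--Frobenius eigenvalue, inverts the linearized operator, and deduces a bound for approximate solutions already known to be close to the true one.

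The proof in \cite{DZ} joins these two lines of work. To derive a perturbed quadratic vector equation, it uses the weighted projection lemma of \cite{VW} (a consequence of Talagrand's inequality), a preliminary bound on eigenvalue counts, and the decomposition of the spectrum of a minor carried out in \cite{VW}. It then applies the stability theorem \cite[Theorem 2.12]{AEKqve} inside a continuity argument.

\subsection{This paper}
We keep the usual outline: Schur's complement formula, stability, and continuity in the spectral parameter (see \cite{BK} for this scheme and for the resolvent identities used below). The two substantial steps are replaced by direct computations.

The first is stability (Lemma \ref{stab}). We compare two solutions $f,g$ through the exact equation for $f-g$, and bound one double sum from above and from below. Nothing is linearized, no operator is inverted, and $f$ is not assumed to be close to $g$. As a result, the continuity argument reduces to the intermediate value theorem for the imaginary part of the Stieltjes transform, and no regularity of the density is needed as input. The ingredients have precedents. The weight $\sqrt{\im f\,\im g}$ comes from the hyperbolic metric, used for recursions on trees in \cite{FHS,KLW}. The separation of modulus and phase, with the gain coming from phases that cannot align, is the mechanism of both \cite{KLW} and \cite{AEKsing,AEKqve}. Our contribution is the short nonlinear form of the argument.

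The second is concentration (Lemma \ref{quad}). Symmetrization and Khintchine's inequality bound the fluctuation of a quadratic form $X^*RX$ in terms of $\|RX\|_2$; this device was used for random signs by Diakonikolas, Kane and Nelson \cite[Section 5]{DKN}. When $R$ is a resolvent, $\|RX\|_2^2$ is a multiple of $\im X^*RX$. The estimate therefore closes on itself, in the manner of \cite{Rud}, without any information on the eigenvalues.

Beyond the existence theorem that defines the density, we use only Khintchine's inequality, linear algebra and calculus. We obtain the theorem of \cite{DZ} in full, and for all intervals in $[-2,2]$, whether or not they lie in the bulk. We do not recover the finer error bounds of \cite{AEKuniv}. Section \ref{GWM} contains the statements and proofs, and Section \ref{App} the applications to sparse models.

\section{General Wigner-type Matrices}\label{GWM}

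Let $n\ge2$, and let $M_n=(\xi_{kl})$ be an $n\times n$ Hermitian matrix whose entries on and above the diagonal are independent. We call $M_n$ a \emph{general Wigner-type matrix} if
\[
\E\xi_{kl}=0,\qquad c\le s_{kl}:=\E|\xi_{kl}|^2\le1,\qquad |\xi_{kl}|\le K\quad\text{almost surely}.
\]
Here $c\in(0,1]$ is a constant, while $K$ may depend on $n$. Note that $K^2\ge c$. We put $W_n:=M_n/\sqrt n$ and write $N_I$ for the number of eigenvalues of $W_n$ in an interval $I$.

Products, quotients, absolute values and inequalities of vectors are understood entrywise, and scalars are identified with constant vectors. For $x\in\mathbb C^n$, set
\[
\av{x}:=\frac1n\sum_{k=1}^nx_k,\qquad (Sx)_k:=\frac1n\sum_{l=1}^ns_{kl}x_l .
\]
We will often use that
\begin{equation}\label{flat}
c\av{x}\le Sx\le\av{x}\qquad\text{if }x\ge0 .
\end{equation}

Let $\HH$ be the open upper half plane. By \cite[Theorem 2.1]{AEKqve}, for each $z\in\HH$ the quadratic vector equation
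\begin{equation}\label{qve}
-\frac1{g(z)}=z+Sg(z)
\end{equation}
has exactly one solution $g(z)\in\HH^n$, and $m_n(z):=\av{g(z)}$ is the Stieltjes transform of a probability measure supported in $[-2,2]$. Its density is
\[
\rho_n(E):=\lim_{\eta\downarrow0}\frac1\pi\im m_n(E+\ii\eta);
\]
see Remark \ref{limit} for the existence of the limit.

\begin{definition}
An interval is a \emph{bulk interval} if $\rho_n\ge\varepsilon$ on it, for a fixed $\varepsilon>0$.
\end{definition}

Every bulk interval lies in $[-2,2]$. The next theorem therefore contains \cite[Theorem 2.2]{DZ}, which is the case where $I$ is a bulk interval and $K=o(\sqrt{n/\log n})$.

\begin{theorem}[Local law]\label{main}
Let $M_n$ be a general Wigner-type matrix and let $\delta,C_1>0$. There is a constant $C_2=C_2(c,\delta,C_1)$ such that, with probability at least $1-n^{-C_1}$, every interval $I\subset[-2,2]$ with $|I|\ge C_2K^2\log n/n$ satisfies
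\[
\left|N_I-n\int_I\rho_n(x)\,dx\right|\le\delta n|I| .
\]
\end{theorem}

The same argument gives \cite[Theorem 2.3]{DZ}.

\begin{theorem}[Delocalization in the bulk]\label{deloc}
Let $M_n$ be a general Wigner-type matrix and let $\varepsilon,C_1>0$. There is a constant $C_2=C_2(c,\varepsilon,C_1)$ such that, with probability at least $1-n^{-C_1}$, every unit eigenvector $u$ of $W_n$ whose eigenvalue $\lambda$ has $\rho_n(\lambda)\ge\varepsilon$ satisfies
\[
\|u\|_\infty\le C_2K\sqrt{\frac{\log n}{n}} .
\]
\end{theorem}

\subsection{Proof of Main Results}

\subsubsection{Proof of Theorem \ref{main}}
For $z\in\HH$, let $G(z):=(W_n-z)^{-1}$, and let $f(z):=(G_{kk}(z))_{k=1}^n\in\HH^n$ be its diagonal. Then $s_n(z):=\av{f(z)}$ is the Stieltjes transform of the empirical spectral distribution $\mu$ of $W_n$. Define the error $r(z)\in\mathbb C^n$ by
\begin{equation}\label{pert}
-\frac1{f(z)}=z+Sf(z)+r(z).
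\end{equation}
We need two lemmas, which are proved in Section \ref{Aux}. The first says that the error is small.

\begin{lemma}[Perturbed equation]\label{error}
Let $C_1>0$ and $0<\psi\le1$. There is a constant $C_3=C_3(c,\psi,C_1)$ with the following property. Put
\[
\eta_*:=\frac{C_3K^2\log n}{n},\qquad D:=\{E+\ii\eta:\ |E|\le3,\ \eta_*\le\eta\le1\}.
\]
Then, with probability at least $1-n^{-C_1}$,
\begin{equation}\label{good}
\|r(z)\|_\infty\le\psi\quad\text{and}\quad\im s_n(z)\le\frac2c\qquad\text{for all }z\in D.
\end{equation}
\end{lemma}

The second is deterministic.

\begin{lemma}[Stability]\label{stab}
For $0<\varepsilon\le1$ there is $\kappa=\kappa(c,\varepsilon)\in(0,c]$ with the following property. Let $f,g\in\HH^n$ and $a,b\in\mathbb C^n$ satisfy $\|a\|_\infty,\|b\|_\infty\le4$ and
\[
-\frac1f=a+Sf,\qquad-\frac1g=b+Sg .
\]
Suppose that
\begin{equation}\label{hyp}
\im a\ge-\kappa\av{\im f},\qquad\im b\ge-\kappa\av{\im g},\qquad\max\{\av{\im f},\av{\im g}\}\ge\varepsilon .
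\end{equation}
Then $\av{|f-g|}\le\|a-b\|_\infty/\kappa$.
\end{lemma}

\begin{remark}\label{limit}
Applied to two solutions of \eqref{qve}, the lemma gives
\[
|\im m_n(z)-\im m_n(z')|\le\max\{\varepsilon,|z-z'|/\kappa\}\qquad\text{for }z,z'\in\HH,\ |z|,|z'|\le4 .
\]
Thus $\im m_n$ is uniformly continuous on this half disc, and the limit $\rho_n$ exists everywhere and is continuous.
\end{remark}

Let $0<\varepsilon\le1$, take $\kappa$ from Lemma \ref{stab}, and apply Lemma \ref{error} with $\psi:=\kappa\varepsilon/2$. From now on we work on the event \eqref{good}.

\medskip\noindent\emph{Step 1: the smoothed density.} We claim that if $\eta_*\le\psi$, then
\begin{equation}\label{density}
|\im s_n(E+\ii\eta_*)-\pi\rho_n(E)|\le2\varepsilon\qquad\text{for all }E\in[-2,2].
\end{equation}
Fix $E\in[-2,2]$ and $\eta'\in(0,\psi]$. Write $v:=\im m_n(E+\ii\eta')$, and $y(\eta):=\im s_n(E+\ii\eta)$ for $\eta\in[\eta_*,\psi]$. The vectors $f(E+\ii\eta)$ and $g(E+\ii\eta')$ solve the equations of Lemma \ref{stab} with
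\[
a=E+\ii\eta+r(E+\ii\eta),\qquad b=E+\ii\eta'.
\]
Here $\|a\|_\infty,|b|\le4$ and $\|a-b\|_\infty\le2\psi=\kappa\varepsilon$. Also $\im b>0$ and $\im a\ge\eta-\psi\ge-\kappa\varepsilon$. Hence \eqref{hyp} holds, and so $|y(\eta)-v|\le\varepsilon$, in each of the following cases:
\[
\text{(A)}\quad y(\eta)\ge\varepsilon;\qquad\qquad\text{(B)}\quad\eta=\psi\ \text{ and }\ v\ge\varepsilon .
\]

If $y(\eta_*)\ge\varepsilon$, then $|y(\eta_*)-v|\le\varepsilon$ by (A). If $y(\eta_*)<\varepsilon$, then $v\le2\varepsilon$. Indeed, if $v>2\varepsilon$, then $y(\psi)>\varepsilon$ by (B), so $y(\eta)=\varepsilon$ for some $\eta\in[\eta_*,\psi]$, which contradicts (A). As $y$ and $v$ are positive, $|y(\eta_*)-v|\le2\varepsilon$ in both cases. Letting $\eta'\downarrow0$ proves \eqref{density}.

\medskip\noindent\emph{Step 2: counting eigenvalues.} We may assume $\delta\le1$. Take $\varepsilon:=\delta/2$ and
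\[
C_2:=C_3\max\left\{\frac4\psi,\Big(\frac{16}{c\delta}\Big)^2\right\}.
\]
Let $I$ be as in the theorem. Since $|I|\le4$, we have $\eta_*\le\psi$, so \eqref{density} applies. We also have $\eta_*\le(c\delta/16)^2|I|$. With the Poisson kernel $P(t):=\pi^{-1}\eta_*/(t^2+\eta_*^2)$, Fubini's theorem gives
\[
\frac1\pi\int_I\im s_n(E+\ii\eta_*)\,dE=\int_{\mathbb R}\mu(I+t)P(t)\,dt .
\]
For $|E|\le3$ we have $\mu([E-\eta_*,E+\eta_*])\le2\eta_*\im s_n(E+\ii\eta_*)\le4\eta_*/c$. Therefore $\mu(J)\le\frac2c(|J|+2\eta_*)$ for every interval $J\subset[-3,3]$. If $|t|\le1$, the sets $I\setminus(I+t)$ and $(I+t)\setminus I$ are such intervals, of length $\min\{|t|,|I|\}\le\sqrt{|t||I|}$, and so
\[
|\mu(I+t)-\mu(I)|\le\frac2c\big(\sqrt{|t||I|}+2\eta_*\big).
\]
For $|t|>1$ we bound the left side by $1$. Since $\int\sqrt{|t|}\,P(t)\,dt=\sqrt{2\eta_*}$ and $\int_{|t|>1}P(t)\,dt\le\eta_*$,
\[
\left|\mu(I)-\frac1\pi\int_I\im s_n(E+\ii\eta_*)\,dE\right|
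\le\frac2c\big(\sqrt{2\eta_*|I|}+2\eta_*\big)+\eta_*\le\frac8c\sqrt{\eta_*|I|}\le\frac\delta2|I| .
\]
Together with \eqref{density} and $N_I=n\mu(I)$, this proves the theorem. \qed

\subsubsection{Proof of Theorem \ref{deloc}}
We may assume $\varepsilon\le1$. Define $\psi=\kappa\varepsilon/2$ and $\eta_*$ as above, and work on the event \eqref{good}. It suffices to show that $|u_k|^2\le\eta_*/\psi$ for all $k$, which is trivial if $\eta_*>\psi$. Otherwise, \eqref{density} gives $\im s_n(z)\ge(\pi-2)\varepsilon\ge\varepsilon$ at $z=\lambda+\ii\eta_*$. By \eqref{pert} and \eqref{flat}, $\im(-1/f_k(z))\ge c\varepsilon-\psi\ge\psi$, so $|f_k(z)|\le1/\psi$. The spectral theorem now yields $|u_k|^2\le\eta_*\im f_k(z)\le\eta_*/\psi$. \qed

\subsection{Proof of Auxiliary Lemmas}\label{Aux}

\subsubsection{Proof of Lemma \ref{error}}
We use Khintchine's inequality in the following form (see \cite{Haa}): if $\sigma_j$ are independent uniform signs and $q\ge2$, then
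\begin{equation}\label{khin}
\Big\|\sum_j\sigma_jb_j\Big\|_{L^q}\le\sqrt q\,\|b\|_2
\end{equation}
for every vector $b$. The complex case follows from the real one by the triangle inequality in $L^{q/2}$. We also use that the resolvent $R=(B-z)^{-1}$ of a Hermitian matrix $B$ at $z=E+\ii\eta\in\HH$ satisfies
\begin{equation}\label{ward}
R^*R=RR^*=\frac{R-R^*}{2\ii\eta}.
\end{equation}

\begin{lemma}\label{quad}
Let $R$ be a deterministic resolvent as in \eqref{ward}, let $X$ be a random vector with independent coordinates bounded in modulus by $K$, and put $Y:=X^*RX/n$. If $q\ge2$ and $4K\sqrt{q/(n\eta)}\le\tau\le1$, then
\[
\|Y-\E Y\|_{L^q}\le\tau\,(1+\im\E Y).
\]
\end{lemma}

\begin{proof}
Let $(X',Y')$ be an independent copy of $(X,Y)$, and put $X^\pm:=X\pm X'$. Then
\[
2n(Y-Y')=(X^-)^*RX^++(X^+)^*RX^-=\sum_jb_j,\qquad b_j:=\overline{X_j^-}\,(RX^+)_j+X_j^-\,\overline{(R^*X^+)_j}.
\]
Exchanging $X_j$ and $X_j'$ preserves the joint law, changes the sign of $b_j$, and fixes every other $b_l$. So $\sum_jb_j$ has the same law as $\sum_j\sigma_jb_j$, with signs independent of $X,X'$. By \eqref{ward},
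\[
\|b\|_2\le4K\|RX^+\|_2\le4K\big(\|RX\|_2+\|RX'\|_2\big)=4K\sqrt{n/\eta}\,\big(\sqrt{\im Y}+\sqrt{\im Y'}\big).
\]
Let $\Delta:=\|Y-\E Y\|_{L^q}$, which is finite. Jensen's inequality and \eqref{khin}, applied conditionally on $X,X'$, give
\[
\Delta\le\|Y-Y'\|_{L^q}\le\tau\big\|\sqrt{\im Y}\big\|_{L^q}\le\frac\tau2\|1+\im Y\|_{L^q}\le\frac\tau2(1+\im\E Y+\Delta).
\]
Since $\tau\le1$, the claim follows.
\end{proof}

To prove Lemma \ref{error}, set
\[
q:=(C_1+11)\log n,\qquad\tau:=\frac{c\psi}{44},\qquad C_3:=\frac{16(C_1+11)}{\tau^2}.
\]
We may assume that $D$ is not empty. For $z=E+\ii\eta\in D$ we have $4K\sqrt{q/(n\eta)}\le\tau$. Because $K^2\ge c\ge\tau$ and $\eta\le1$, this implies
\begin{equation}\label{small}
\frac K{\sqrt n}\le\tau,\qquad\frac1n\le\frac1{n\eta}\le\tau,\qquad\frac{K^2}\eta\le n .
\end{equation}

Fix $z\in D$ and $k$. Let $G^{(k)}$ be the resolvent of the minor of $W_n$ indexed by $l\ne k$, and put $X_k:=(\xi_{lk})_{l\ne k}$ and $Y_k:=X_k^*G^{(k)}X_k/n$. Block inversion (Schur's complement formula) gives
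\[
-\frac1{G_{kk}}=z-\frac{\xi_{kk}}{\sqrt n}+Y_k,\qquad G_{ll}-G_{ll}^{(k)}=\frac{G_{lk}G_{kl}}{G_{kk}},
\]
where the second identity also holds for $l=k$ if we set $G^{(k)}_{kk}:=0$. By the first identity,
\begin{equation}\label{rk}
r_k=Y_k-(Sf)_k-\frac{\xi_{kk}}{\sqrt n}.
\end{equation}
The vector $X_k$ is independent of $G^{(k)}$. Writing $\E_k$ for the expectation over $X_k$, we have $\E_kY_k=\frac1n\sum_ls_{kl}G^{(k)}_{ll}$. The second identity, the Cauchy--Schwarz inequality and \eqref{ward} then show that
\[
|\E_kY_k-(Sf)_k|\le\frac1n\sum_l\frac{|G_{lk}||G_{kl}|}{|G_{kk}|}\le\frac{\im G_{kk}}{n\eta|G_{kk}|}\le\frac1{n\eta}\le\tau .
\]
In particular, $\im\E_kY_k\le\im s_n+1$. By Lemma \ref{quad} and Markov's inequality, $|Y_k-\E_kY_k|\le e\tau(2+\im s_n)$ with probability at least $1-e^{-q}$. In that case \eqref{rk} gives
\begin{equation}\label{point}
|r_k(z)|\le2\tau+e\tau(2+\im s_n(z))\le8\tau(1+\im s_n(z)).
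\end{equation}

Take an $n^{-3}$-net of $D$ with at most $(6n^3+1)(n^3+1)\le n^{10}$ points. With probability at least $1-n^{11}e^{-q}=1-n^{-C_1}$, the bound \eqref{point} holds for all $k$ at all points of the net. On $D$, by \eqref{small}, we have $|\partial_zf_l|\le\eta^{-2}\le n^2$ and $|\partial_zY_k|\le K^2\eta^{-2}\le n^2$. So moving to the nearest point of the net changes $r_k$ by at most $2/n$ and $s_n$ by at most $1/n$. Since $1/n\le\tau\le1/8$, we get
\[
\|r(z)\|_\infty\le11\tau(1+\im s_n(z))=\frac{c\psi}4(1+\im s_n(z))\qquad\text{for all }z\in D.
\]
If $\im s_n\ge1$, this bound, \eqref{pert} and \eqref{flat} give $\im(-1/f)\ge\frac c2\im s_n\ge\frac c2$, whence $|f|\le2/c$. Thus $\im s_n\le2/c$ throughout $D$, and consequently $\|r\|_\infty\le\psi$. \qed

\begin{remark}\label{diag}
The means and variances of the diagonal entries were not used. Theorems \ref{main} and \ref{deloc} hold for any independent real diagonal entries bounded by $K$, with any choice of the numbers $s_{kk}\in[c,1]$ in \eqref{qve}.
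\end{remark}

\subsubsection{Proof of Lemma \ref{stab}}
Set
\[
\beta:=\frac{(c\varepsilon)^2}{12},\qquad\theta:=\frac c2\sin^2\frac\beta2,\qquad\kappa:=c\theta .
\]
Taking imaginary parts in the two equations, and using \eqref{hyp} and \eqref{flat}, we find
\begin{equation}\label{imag}
\frac{\im f}{|f|^2}\ge(1-\theta)\,S\im f,\qquad\frac{\im g}{|g|^2}\ge(1-\theta)\,S\im g .
\end{equation}
Put $h:=f-g$, $x:=|h|$ and $U:=fg/|fg|$. We estimate from both sides the sum
\begin{equation}\label{Q}
Q:=\av{x\,Sx}-\re\av{U\bar h\,Sh}=\frac1{n^2}\sum_{k,l}s_{kl}\Big(|h_k||h_l|-\re\big(U_k\overline{h_k}\,h_l\big)\Big).
\end{equation}

\medskip\noindent\emph{Upper bound.} Let $w:=\sqrt{\im f\,\im g}$. By the Cauchy--Schwarz inequality and \eqref{imag},
\[
(1-\theta)\,Sw\le(1-\theta)\sqrt{(S\im f)(S\im g)}\le\frac w{|fg|}.
\]
We now apply Schur's test. Since $2x_kx_l\le x_k^2w_l/w_k+x_l^2w_k/w_l$ and $s_{kl}=s_{lk}$,
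\[
(1-\theta)\av{x\,Sx}\le(1-\theta)\Big\langle x^2\,\frac{Sw}w\Big\rangle\le\Big\langle\frac{x^2}{|fg|}\Big\rangle .
\]
Subtracting the equations for $f$ and $g$ gives $h/(fg)=Sh+a-b$. We multiply by $U\bar h$ and average to obtain
\[
\Big\langle\frac{x^2}{|fg|}\Big\rangle\le\re\av{U\bar h\,Sh}+\|a-b\|_\infty\av{x}.
\]
As $\av{x\,Sx}\le\av{x}^2$, the last two displays give
\begin{equation}\label{upper}
Q\le\theta\av{x}^2+\|a-b\|_\infty\av{x}.
\end{equation}

\medskip\noindent\emph{Lower bound.} The product of two points of $\HH$ is never a positive real number, so $U_k\ne1$. We first make this quantitative. By symmetry, we may assume $\av{\im g}\ge\varepsilon$. Then \eqref{imag} gives $\im g/|g|^2\ge c\varepsilon/2$. Hence $|g|\le2/(c\varepsilon)$, and the equation for $g$ gives $1/|g|\le4+2/(c\varepsilon)\le6/(c\varepsilon)$. Therefore
\[
\sin\arg g_k=|g_k|\cdot\frac{\im g_k}{|g_k|^2}\ge\beta ,
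\]
and so $\arg g_k\in[\beta,\pi-\beta]$. Since $\arg f_k\in(0,\pi)$, the sum of the two arguments lies in $(\beta,2\pi-\beta)$. Thus
\[
|1+U_k|\le2\cos\frac\beta2\qquad\text{for all }k.
\]
The inequality $\re(\zeta\bar\omega)\le\frac14|\zeta+\omega|^2$, with $\zeta=\av{U\bar h}$ and $\omega=\av{\bar h}$, now gives
\[
\re\big(\av{U\bar h}\av{h}\big)\le\frac14\big|\av{(1+U)\bar h}\big|^2\le\av{x}^2\cos^2\frac\beta2 .
\]
Every summand in \eqref{Q} is nonnegative, so we may replace $s_{kl}$ by its lower bound $c$:
\begin{equation}\label{lower}
Q\ge c\Big(\av{x}^2-\re\big(\av{U\bar h}\av{h}\big)\Big)\ge2\theta\av{x}^2 .
\end{equation}

Comparing \eqref{upper} and \eqref{lower}, we conclude that $\av{x}\le\|a-b\|_\infty/\theta\le\|a-b\|_\infty/\kappa$. \qed

\section{Applications: Sparse Matrices}\label{App}

The rescaling and the low-rank comparison below are those of \cite[Section 3]{DZ}. Combined with Theorem \ref{main}, they give local laws with no restriction to the bulk.

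\subsection{Sparse General Wigner-type Matrices}
Start from a general Wigner-type matrix. Keep each entry on or above the diagonal with probability $p\in(0,1]$, independently of everything else, and replace it by zero otherwise. Let $\widetilde M_n$ be the resulting Hermitian matrix.

\begin{cor}
Theorems \ref{main} and \ref{deloc} hold for $\widetilde M_n/\sqrt{np}$ in place of $W_n$, with the same $\rho_n$ and with $K/\sqrt p$ in place of $K$. In particular, the local law holds on all intervals $I\subset[-2,2]$ with $|I|\ge C_2K^2\log n/(np)$.
\end{cor}

\begin{proof}
The entries of $\widetilde M_n/\sqrt p$ are centered, have variances $s_{kl}$, and are bounded by $K/\sqrt p$.
\end{proof}

\subsection{Sparse Stochastic Block Models}
Let $A_n$ be the adjacency matrix of an SBM without loops, with classes $V_1,\dots,V_d$ and edge probabilities $p_{ij}=p_{ji}$. All these parameters may depend on $n$. Put $\sigma^2:=\max_{i,j}p_{ij}(1-p_{ij})$, and assume that $p_{ij}(1-p_{ij})\ge c\sigma^2>0$ for all $i,j$. Let $\rho_n$ be the density associated with the profile $s_{kl}:=p_{ij}(1-p_{ij})/\sigma^2$ for $k\in V_i$, $l\in V_j$.

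\begin{cor}
Let $\delta,C_1>0$, and let $C_2$ be as in Theorem \ref{main}. With probability at least $1-n^{-C_1}$, for every interval $I\subset[-2,2]$ with $|I|\ge C_2\log n/(n\sigma^2)$, the number $N_I$ of eigenvalues of $A_n/(\sigma\sqrt n)$ in $I$ satisfies
\[
\left|N_I-n\int_I\rho_n(x)\,dx\right|\le\delta n|I|+2d .
\]
\end{cor}

\begin{proof}
Let $B_n$ have entries $p_{ij}$ on $V_i\times V_j$, diagonal included. By Remark \ref{diag}, Theorem \ref{main} applies to $(A_n-B_n)/\sigma$ with $K=1/\sigma$. The rank of $B_n$ is at most $d$, so by interlacing, adding it back changes the number of eigenvalues in any interval by at most $2d$.
\end{proof}

The term $2d$ is $o(n|I|)$ whenever $d=o(\sigma^{-2}\log n)$, so the number of classes may be unbounded.

\end{document}
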